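\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{{\Large\bf Sharp uniqueness conditions for infinite-dimensional}}

\vskip .1in

\centerline{{\Large\bf Fokker--Planck--Kolmogorov equations}}

\vskip 0.3in

{\small
\noindent
{\bf Abstract.}
The uniqueness theorem of Bogachev, Da Prato, R\"ockner and Shaposhnikov for
Fokker--Planck--Kolmogorov equations on $\R^\infty$ requires that the action of the
remaining coordinates on the first $N$ coordinates tend to zero in $L^2$.
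We show that uniform integrability of its square is enough. For drifts of finite range this
action may even grow, and we determine the admissible growth exactly.
Merely continuous and certain degenerate diffusion matrices are allowed.
In particular, for the unit diffusion matrix and Borel drifts of finite range on $\mathbb{Z}^d$,
the condition $\sup_i\|B^i\|_{L^p(\mu)}<\infty$ defines a uniqueness class precisely when
$p\ge 2d$ and $p>2$.
}

\vskip 0.2in

\noindent
{\bf Mathematics Subject Classification} \ 35Q84, 35R15, 60J60, 60K35

\section*{Introduction}

The subject of this paper is the uniqueness of probability solutions $\mu=\mu_t(dx)\,dt$
of the Cauchy problem $\partial_t\mu=L^*\mu$, $\mu|_{t=0}=\nu$ on $\R^I\times(0,T)$, where $I$ is a
countable set and
$$
L\varphi=\sum_{i,j\in I}a^{ij}\partial_{x_i}\partial_{x_j}\varphi+\sum_{i\in I}B^i\partial_{x_i}\varphi .
$$
For finite $I$ and a regular nondegenerate matrix $A=(a^{ij})$, square integrability of the drift
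with respect to the solutions implies uniqueness. For infinite $I$ this fails even for the unit matrix
and a linear drift. The basic substitute is a theorem of Bogachev, Da Prato, R\"ockner and
Shaposhnikov \cite[Theorem~2.3]{BDRS}; see \cite{BDR} for earlier results and \cite{BKRS} for the general theory.
Let $I=\mathbb{N}$, $A_N=(a^{ij})_{i,j\le N}$ and $B_N=(B^1,\dots,B^N)$. Suppose that every $A_N$
depends only on $x_1,\dots,x_N,t$ and is continuous, bounded, uniformly elliptic and H\"older continuous
in $x$. That theorem states that a convex set of probability solutions has at most one element if each of its
elements $\mu$ satisfies $B^k\in L^2(\mu)$ for all $k$ and
\begin{equation}\label{HK}
\liminf_{N\to\infty}\ \inf_b\int |A_N^{-1/2}(B_N-b(x_1,\dots,x_N,t))|^2\,d\mu=0 .
\end{equation}
Condition (\ref{HK}) does not cover even a bounded interaction of nearest neighbours.
The second uniqueness result of that paper, \cite[Theorem~2.5]{BDRS}, needs one-sided bounds on the derivatives
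of approximations of the drift. For lattice systems with irregular drifts, existence is
proved in \cite{DR} and \cite{LRW}. In \cite{LRW} uniqueness is a hypothesis, which is verified for Lipschitz coefficients.
The absence of an infinite-dimensional analog of the simple integrability condition is pointed out in \cite{BDRS}.

The paper has three sections. Section~1 contains the definitions and an inequality for the
finite-dimensional projections of two solutions. In Section~2 we prove two uniqueness theorems.
Theorem~\ref{th1} contains \cite[Theorem~2.3]{BDRS} and strengthens it in the following ways.
\begin{itemize}
\item Convergence to zero in (\ref{HK}) is replaced by uniform integrability, and the Euclidean norm is replaced by
the smaller operator norm of a conditional covariance.
\item If $B^k$ depends only on $x_1,\dots,x_{k+1},t$, the defect in (\ref{HK}) may be unbounded. If its
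$L^p$-norms $M_N$, with $2<p\le\infty$, satisfy $\sum_N M_N^{-2p/(p-2)}=\infty$, then uniqueness holds.
\item Ellipticity and H\"older continuity are replaced by a qualitative finite-dimensional uniqueness property. It
holds for all continuous positive definite matrices and for a class of degenerate ones.
\end{itemize}
Theorem~\ref{th2} treats drifts in which every coordinate has a bounded number of neighbours. It imposes only an integrability condition on the drift.

In Section~3 we construct equations with several solutions, which show that these results are sharp.
On the lattice $\mathbb{Z}^d$ we obtain a complete answer (Corollary~\ref{cor-final}).
{\it For the unit diffusion matrix, the condition
$$
\|B^i\|_{L^p(\mu)}\le C(1+|i|)^{\kappa},\qquad i\in\mathbb{Z}^d,
$$
defines a uniqueness class for all Borel drifts of finite range and all $\nu$ if and only if either
$2<p\le\infty$ and $\kappa\le 1/2-d/p$, or $p=2$ and $\kappa<(1-d)/2$.}
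For comparison, (\ref{HK}) gives the range $\kappa<(1-d)/2$ for every $p\ge2$.
We also show that convexity, the triangular structure of $A$ and the bound on the number of
neighbours cannot be dropped. Our results do not contain \cite[Theorem~2.5]{BDRS}, and we do not obtain
a necessary and sufficient condition on an arbitrary graph.

The proofs use several known ideas. Testing with approximate solutions of the backward equation is the approximative
Holmgren method of \cite{BDRS}. Range conditions and truncations of the kind used in Lemma~\ref{lem2} are familiar from the theory of
$L^1$-uniqueness \cite{Eb}, \cite{St}. Conditions on conditional variances of the drift appear in the study of
Markov uniqueness, see \cite{RZ} and the refinements in \cite[Chapter~5]{Eb}.
Inequality (\ref{main}) is a quadratic analog of the entropy estimate in \cite{BRS}.
Hierarchies of inequalities for the entropies of marginals were introduced by Lacker \cite{La} to study propagation of chaos
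(see \cite{HR} for an $L^2$-version). Their analysis by a Markov chain on finite sets and first-passage
percolation is due to Lacker, Yeung and Zhou \cite{LYZ}. Those papers deal with finite systems.
Here we compare two solutions of an infinite system with their half-sum. The resulting hierarchy is
bounded by $1$, so that no a priori estimate is needed beyond non-explosion of the chain.

\section{Framework and preliminaries}

Fix $T>0$ and a Borel probability measure $\nu$ on $\R^I$. The letter $S$ always denotes a finite subset of $I$. We write
$x_S=(x_i)_{i\in S}$, $A_S=(a^{ij})_{i,j\in S}$, $B_S=(B^i)_{i\in S}$. The coefficients are Borel functions on
$\R^I\times[0,T]$, and the matrices $A_S$ are symmetric and nonnegative. Functions on $\R^S$ are regarded as functions on $\R^I$.

A measure $\mu=\mu_t(dx)\,dt$ on $\R^I\times(0,T)$, where the $\mu_t$ are probability measures, is called a
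{\it probability solution} of the problem
\begin{equation}\label{e1}
\partial_t\mu=L^*\mu,\qquad \mu|_{t=0}=\nu
\end{equation}
if $a^{ij},B^i\in L^1(\mu)$ and, for all $S$ and $\varphi\in C_0^\infty(\R^S)$,
$$
\int\varphi\,d\mu_t=\int\varphi\,d\nu+\int_0^t\!\!\int L\varphi\,d\mu_r\,dr\quad\text{for almost all } t .
$$
The probability solutions of \cite{BDRS} have this property by \cite[Lemma~1.1]{BDRS}.
As is well known (apply \cite[Section~2.1]{Tr} to the finite-dimensional projections), after a change on a null set of times the curve
$\mu_t$ is weakly continuous on $[0,T]$, $\mu_0=\nu$, and
\begin{equation}\label{e2}
\int\varphi(\cdot,t)\,d\mu_t-\int\varphi(\cdot,s)\,d\mu_s=\int_s^t\!\!\int(\partial_r+L)\varphi\,d\mu_r\,dr
\end{equation}
for all $0\le s<t\le T$ and $\varphi\in C_b^{2,1}(\R^S\times[s,t])$. We always use this version.
A probability solution is {\it extreme} if it is not the half-sum of two different probability solutions.
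A convex set consisting of extreme solutions has at most one element.

Fix a probability solution $\sigma$. Let $\F_S$ be the $\sigma$-algebra generated by $(x_S,t)$, and let $\E_S$ be the
conditional expectation given $\F_S$ with respect to the finite measure $\sigma$.
If $A_S$ depends only on $(x_S,t)$, then the projection $\sigma^S$ of $\sigma$ to $\R^S\times(0,T)$ solves the finite-dimensional
Cauchy problem for the operator
$$
L_S\varphi={\rm tr}\,(A_S\nabla^2\varphi)+\langle\beta_S,\nabla\varphi\rangle,\qquad \beta_S=\E_SB_S .
$$
We call $S$ {\it regular} (for $\sigma$) if $A_S$ depends only on $(x_S,t)$ and, for every $t\le T$, the restriction of $\sigma^S$ to
$\R^S\times(0,t)$ is an extreme solution of this finite-dimensional problem.

\begin{lemma}\label{lem1}
Let $A_S$ depend only on $(x_S,t)$. Then $S$ is regular in each of the following cases:

{\rm(i)} $A_S$ is continuous and positive definite on $\R^S\times[0,T]$, and $B_S\in L^2(\sigma)$;

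{\rm(ii)} $B_S=G+\sqrt{A_S}\,u$, where $u\in L^2(\sigma)$ and $G$, $\sqrt{A_S}$ are of class $C^\infty$ on $\R^S\times[0,T]$.
\end{lemma}

\begin{proof}
Write $A=A_S$ and $n=|S|$. In both cases $\beta_S=G+\sqrt A\,\bar u$, where $\bar u$ is square integrable with respect to $\sigma^S$
over bounded sets. In case (i) we take $G=0$ and $\bar u=A^{-1/2}\beta_S$.
Suppose that $(1\pm w)\sigma^S$, where $|w|\le1$, are probability solutions on $(0,t_0)$. Let $m_t$ be half of their difference at time $t$.
Fix $t\le t_0$ and $\psi,\zeta\in C_0^\infty(\R^S)$ with $\zeta=1$ on the support of $\psi$. Fix also a vector field
$u_0\in C_0^\infty(\R^S\times(0,T);\R^S)$ and put $b=G+\sqrt A\,u_0$.

There is a function $f$ on $\R^S\times[0,t]$, continuous together with $\nabla f$, such that $f(\cdot,t)=\psi$, $|f|\le\max|\psi|$ and
$$
\partial_rf+{\rm tr}\,(A\nabla^2f)+\langle b,\nabla f\rangle=0\quad\text{for $x$ near the support of $\zeta$.}
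$$
In case (ii) we multiply $\sqrt A$ and $b$ by a cutoff function and obtain $f\in C_b^{2,1}$, see \cite[Section~3.2]{SV}.
In case (i) we change $A$ outside a ball so that it becomes bounded, uniformly continuous and uniformly elliptic, and obtain
$f\in W^{2,1}_p(\R^S\times(0,t))$ with $p>n+2$, see \cite[Chapter~IV, \S9]{LSU}.
A nonnegative solution with integrable coefficients and with $\det A$ locally separated from zero has a density in
$L^{(n+1)/n}_{loc}$ (\cite{BKR}, \cite[Section~6.3]{BKRS}). Hence in case (i) the identity (\ref{e2}) for $(1\pm w)\sigma^S$ and $L_S$ extends by mollification
to $\zeta^2f$ and $\zeta^2f^2$. This is done first on compact subintervals of $(0,t)$, and then on $[0,t]$ by continuity.

In both cases $(\partial_r+L_S)f=\langle\bar u-u_0,\sqrt A\nabla f\rangle$ on the support of $\zeta$. Put
$$
y=(w-f)\bigl(\zeta(\bar u-u_0)+4\sqrt A\nabla\zeta\bigr),\qquad z=\zeta\sqrt A\nabla f .
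$$
Since $m_0=0$, we obtain
\begin{align*}
2\int\psi\,dm_t-\int\psi^2\,d\sigma_t
&\le\int_0^t\!\!\int\bigl[2\langle y,z\rangle-2|z|^2+(2wf-f^2)L_S(\zeta^2)\bigr]\,d\sigma_r\,dr\\
&\le C\int\bigl[\zeta^2|\bar u-u_0|^2+|\sqrt A\nabla\zeta|^2+|L_S(\zeta^2)|\bigr]\,d\sigma ,
\end{align*}
where $C$ depends only on $\max|\psi|$. The first term on the right is made arbitrarily small by the choice of $u_0$.
The other two tend to zero for $\zeta=\zeta_0(\cdot/k)$ as $k\to\infty$, because $A$ and $\beta_S$ are integrable.
Thus $2\int\psi\,dm_t\le\int\psi^2d\sigma_t$ for all $\psi$. Replacing $\psi$ by $\pm\varepsilon\psi$ gives $m_t=0$.
\end{proof}

Suppose now that $\sigma=(\mu^1+\mu^2)/2$, where $\mu^1$ and $\mu^2$ are probability solutions of (\ref{e1}).
Put $m_t=(\mu^1_t-\mu^2_t)/2$. Then $m_t\,dt=v\,\sigma$ with a Borel function $|v|\le1$. Let $v_S=\E_Sv$ and
$$
h_S(t)=\sup_{\psi\in C_0^\infty(\R^S)}\Bigl(2\int\psi\,dm_t-\int\psi^2\,d\sigma_t\Bigr).
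$$
This is the squared $L^2$-norm of the density of the projection of $m_t$ to $\R^S$ with respect to the projection of $\sigma_t$.
The supremum is unchanged if all bounded Borel functions on $\R^S$ are admitted.
The function $h_S$ is lower semicontinuous, $0\le h_S\le1$, and $h_S(0)=0$. For $S\subset S'$ we have $h_S\le h_{S'}$, and for almost all $t$
\begin{equation}\label{pyth}
h_S(t)=\int v_S^2\,d\sigma_t,\qquad \int(v_{S'}-v_S)^2\,d\sigma_t=h_{S'}(t)-h_S(t).
\end{equation}
Note also that $\E_S(v-v_S)^2\le1$. If $\int_0^Th_S\,dt=0$ for all $S$, then $\mu^1=\mu^2$.

\begin{lemma}\label{lem2}
Let $S$ be regular and $B_S=b+\sqrt{A_S}\,U$, where $b$ is $\F_S$-measurable and $U\in L^2(\sigma;\R^S)$. Then for $0\le s<t\le T$
\begin{equation}\label{main}
h_S(t)-h_S(s)\le\frac12\int_s^t\!\!\int\bigl|\E_S[(v-v_S)U]\bigr|^2\,d\sigma_r\,dr .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_S$ and $D=\partial_r+L_S$. Let $\|\cdot\|_1$ be the norm of $L^1(\R^S\times(0,t),\sigma^S)$.
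The functions $D\varphi$, where $\varphi\in C_0^\infty(\R^S\times[0,t])$ and $\varphi(\cdot,t)=0$, are dense in this space.
Indeed, otherwise they are annihilated by a nonzero function $w$ with $|w|\le1$. Then $(1\pm w)\sigma^S$ are different nonnegative solutions on $(0,t)$
with the same initial condition as $\sigma^S$. Testing with cutoff functions shows that they are probability solutions, which contradicts regularity.

Fix $\psi\in C_0^\infty(\R^S)$ and $\varepsilon>0$. By density there is $g=\psi+\varphi$ with $g(\cdot,t)=\psi$ and $\|Dg\|_1\le\varepsilon$.
Take a bounded odd smooth function $\chi$, nondecreasing and concave on $[0,\infty)$, with $\chi(z)=z$ for $|z|\le\max|\psi|+1$.
The function $\Theta(z)=|z-\chi(z)|$ is smooth, $|\Theta'|\le1$, $\Theta''=|\chi''|$ and $\Theta(\psi)=0$.
Applying (\ref{e2}) to $\Theta(g)$ on $[0,t]$, we get
$$
\bigl\|\chi''(g)\,|\sqrt A\nabla g|^2\bigr\|_1\le\|Dg\|_1\le\varepsilon .
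$$
Hence $f=\chi(g)\in C_b^{2,1}$ satisfies $f(\cdot,t)=\psi$, $|f|\le\sup|\chi|$ and $\|Df\|_1\le2\varepsilon$.

Let $\Phi(r)=2\int f(\cdot,r)\,dm_r-\int f(\cdot,r)^2\,d\sigma_r$. Then $\Phi(s)\le h_S(s)$, and by (\ref{e2})
$$
\Phi(t)-\Phi(s)=\int_s^t\!\!\int\bigl[2(v-f)(\partial_r+L)f-2|\sqrt A\nabla f|^2\bigr]\,d\sigma_r\,dr .
$$
Here $(\partial_r+L)f=Df+\langle U-\E_SU,\sqrt A\nabla f\rangle$. Since $f$ is $\F_S$-measurable,
$$
\E_S[(v-f)(U-\E_SU)]=\E_S[(v-v_S)U]=:c .
$$
Using $2\langle c,z\rangle-2|z|^2\le|c|^2/2$ with $z=\sqrt A\nabla f$, we obtain
$$
2\int\psi\,dm_t-\int\psi^2d\sigma_t\le h_S(s)+\frac12\int_s^t\!\!\int|c|^2\,d\sigma_r\,dr+4(1+\sup|\chi|)\varepsilon .
$$
It remains to let $\varepsilon\to0$ and take the supremum over $\psi$.
\end{proof}

The next lemma is a version for infinite systems of the Feynman--Kac bound in \cite{LYZ}.
We write $\mathsf P$ and $\mathsf E$ for probabilities and expectations of auxiliary random objects.

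\begin{lemma}\label{lem3}
Let $\mathcal S$ be a family of finite sets. For $S\subsetneq S'$ in $\mathcal S$ let $q(S,S')\ge0$, with $Q(S)=\sum_{S'}q(S,S')<\infty$,
and let $e_S\ge0$ be integrable Borel functions on $(0,T)$. Suppose that for all $S\in\mathcal S$ and $s<t$
\begin{equation}\label{hier}
h_S(t)-h_S(s)\le\int_s^t\Bigl[\sum_{S'}q(S,S')(h_{S'}-h_S)+e_S\Bigr]\,dr .
\end{equation}
If the Markov chain $Z$ with jump rates $q$ and $Z_0=S_0$ does not explode, then
$$
\int_0^Th_{S_0}(t)\,dt\le\mathsf E\int_0^T\|e_{Z_u}\|_{L^1(0,T)}\,du .
$$
\end{lemma}

\begin{proof}
Put $H_S=\sum_{S'}q(S,S')h_{S'}+e_S$. By (\ref{hier}), $h_S$ has bounded variation and the function
$e^{Q(S)t}h_S(t)-\int_0^te^{Q(S)r}H_S(r)\,dr$ is nonincreasing. Let $J_1,J_2,\dots$ be the jump times. For the chain started at $S$ we obtain
$$
h_S(t)\le\int_0^te^{-Q(S)u}H_S(t-u)\,du
=\mathsf E\Bigl[h_{Z_{J_1}}(t-J_1)\one_{\{J_1\le t\}}+\int_0^{t\wedge J_1}e_S(t-u)\,du\Bigr].
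$$
Iterating $n$ times and using $h\le1$ gives
$$
h_{S_0}(t)\le\mathsf P(J_n\le t)+\mathsf E\int_0^te_{Z_u}(t-u)\,du .
$$
Now let $n\to\infty$ and integrate in $t$.
\end{proof}

\section{Uniqueness of probability solutions}

We prove two uniqueness theorems. The first one concerns drifts that may depend on all coordinates, the second one concerns local drifts.

Let $I=\mathbb N$. We identify a number $N$ with the set $\{1,\dots,N\}$ and fix an infinite set $\mathcal N\subset\mathbb N$.
For a probability solution $\sigma$ and $u\in L^2(\sigma;\R^N)$, let $[u]_N^2$ be the largest eigenvalue of the matrix $\E_N(u\otimes u)$.
This function is at most $\E_N|u|^2$ and can be $N$ times smaller. By the conditional Cauchy inequality, for every bounded scalar function $w$,
\begin{equation}\label{CS}
|\E_N(wu)|^2\le[u]_N^2\;\E_N(w^2).
\end{equation}
Our assumptions on $\sigma$ are the following.

\smallskip
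(${\rm A}^*$) \ Every $N\in\mathcal N$ is regular.

\smallskip
(${\rm B}^*$) \ There exist $N_1<N_2<\cdots$ in $\mathcal N$, numbers $\rho_l>0$ with $\sum_l\rho_l=\infty$, and decompositions
$$
B_{N_l}=b_l+\sqrt{A_{N_l}}\,(g_l+r_l),\qquad g_l,r_l\in L^2(\sigma;\R^{N_l}),
$$
where $b_l$ is $\F_{N_l}$-measurable, $g_l$ is $\F_{N_{l+1}}$-measurable, and
$$
\rho_l\,[g_l]_{N_l}^2\le1,\qquad \sum_l\rho_l\int[r_l]_{N_l}^2\,d\sigma<\infty .
$$

Here are some ways to check (${\rm B}^*$).

\begin{example}\label{ex1}
\rm
Suppose that $B_N=b_N+\sqrt{A_N}\,U_N$ for $N\in\mathcal N$, where $b_N$ is $\F_N$-measurable and $U_N\in L^2(\sigma;\R^N)$.
Put $\lambda_N=[U_N]_N^2$. Then (${\rm B}^*$) holds in each of the following cases.

(i) $\liminf_N\int\lambda_N\,d\sigma=0$. This includes (\ref{HK}).

(ii) The functions $\lambda_N$, $N\in\mathcal N$, are uniformly integrable with respect to $\sigma$.
This is true if the functions $|U_N|^2$ are uniformly integrable, a property that defines a convex class of solutions.

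(iii) $\mathcal N=\{N_1<N_2<\cdots\}$, each $U_{N_l}$ is $\F_{N_{l+1}}$-measurable, and for some $p\in(2,\infty]$ and $M_l>0$
$$
\|U_{N_l}\|_{L^p(\sigma)}\le M_l,\qquad \sum_lM_l^{-2p/(p-2)}=\infty .
$$
Here and below $2p/(p-2)=2$ if $p=\infty$.
\end{example}

\begin{proof}
(i) Take $\rho_l=1$, $g_l=0$ and $N_l$ with $\int\lambda_{N_l}d\sigma\le2^{-l}$.

(ii) Choose integers $K_j\ge1$ with $\int\lambda_N\one_{\{\lambda_N>K_j\}}d\sigma\le2^{-j}$ for all $N\in\mathcal N$.
Split the indices $l$ into consecutive blocks of lengths $K_1,K_2,\dots$, and put $\rho_l=1/K_j$ in the $j$th block. Then $\sum_l\rho_l=\infty$.
Given $N_l$, let $\widetilde U=U_{N_l}\one_{\{\rho_l\lambda_{N_l}\le1\}}$. By the martingale convergence theorem there is $N_{l+1}>N_l$ in $\mathcal N$
such that $g_l=\E_{N_{l+1}}\widetilde U$ satisfies $\int|\widetilde U-g_l|^2d\sigma\le2^{-l}$. Put $r_l=U_{N_l}-g_l$.
Jensen's inequality gives $[g_l]^2_{N_l}\le[\widetilde U]^2_{N_l}\le1/\rho_l$. The set $\{\rho_l\lambda_{N_l}\le1\}$ belongs to $\F_{N_l}$, so
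$\int[r_l]^2_{N_l}d\sigma\le2^{-j}+2^{-l}$ in the $j$th block. Hence the series in (${\rm B}^*$) converges.

(iii) If $p=\infty$, take $\rho_l=M_l^{-2}$, $g_l=U_{N_l}$ and $r_l=0$. If $p<\infty$, put
\begin{equation}\label{dini}
\rho_l=\omega_l/\Omega_l,\qquad \omega_l=M_l^{-2p/(p-2)},\qquad \Omega_l=\sum_{k\le l}\omega_k .
\end{equation}
By the Abel--Dini theorem, $\sum_l\rho_l=\infty$ and $\sum_l\rho_l^{p/2}M_l^p=\sum_l\omega_l\Omega_l^{-p/2}<\infty$.
Let $g_l=U_{N_l}\one_{\{\rho_l|U_{N_l}|^2\le1\}}$ and $r_l=U_{N_l}-g_l$. Then $\rho_l|r_l|^2\le\rho_l^{p/2}|U_{N_l}|^p$, which gives (${\rm B}^*$).
\end{proof}

\begin{theorem}\label{th1}
A probability solution satisfying $({\rm A}^*)$ and $({\rm B}^*)$ is extreme. Consequently, any convex set of probability solutions
satisfying these conditions has at most one element.
\end{theorem}

\begin{proof}
Let $\sigma=(\mu^1+\mu^2)/2$ satisfy both conditions. We write the index $l$ in place of $N_l$. Since $g_l$ is $\F_{l+1}$-measurable,
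$$
\E_l[(v-v_l)(g_l+r_l)]=\E_l[(v_{l+1}-v_l)g_l]+\E_l[(v-v_l)r_l].
$$
By (\ref{CS}), half of the squared norm of this vector is at most $\rho_l^{-1}\E_l(v_{l+1}-v_l)^2+[r_l]_l^2$.
Lemma~\ref{lem2} and (\ref{pyth}) now give
$$
h_l(t)-h_l(s)\le\int_s^t\Bigl[\frac{h_{l+1}-h_l}{\rho_l}+e_l\Bigr]\,dr,\qquad e_l(t)=\int[r_l]_l^2\,d\sigma_t .
$$
The corresponding chain jumps from $l$ to $l+1$ after an exponential time with mean $\rho_l$. It does not explode, because $\sum_l\rho_l=\infty$.
By Lemma~\ref{lem3}, for $k\le n$,
$$
\int_0^Th_k\,dt\le\int_0^Th_n\,dt\le\sum_{l\ge n}\rho_l\int[r_l]_l^2\,d\sigma .
$$
The right-hand side tends to zero as $n\to\infty$. Hence $\mu^1=\mu^2$.
\end{proof}

\begin{remark}\label{rem1}
\rm
(i) By Lemma~\ref{lem1}(i) and Example~\ref{ex1}(i), Theorem~\ref{th1} contains \cite[Theorem~2.3]{BDRS}.

(ii) Convexity cannot be omitted, even under (\ref{HK}). Let $A$ be the unit matrix, $\nu=\delta_0$ and $B^k=2^{-k}x_{k+1}$.
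The drift is given by a bounded operator on $l^2$, so the corresponding stochastic equation has a centered Gaussian solution $X$ with
$\sup_{k,t}\mathsf E|X^k_t|^2<\infty$. Put $y_1(t)=e^{-1/t}$ and $y_{k+1}=2^ky_k'$. The laws of $X_t$ and of $X_t+y(t)$ are different solutions of (\ref{e1}).
Both satisfy (\ref{HK}): in the second case take $b=(B^1,\dots,B^{N-1},2^{-N}y_{N+1}(t))$.
\end{remark}

\begin{example}\label{ex2}
\rm (``Chain of oscillators'')
Denote the coordinates by $y_1,z_1,y_2,z_2,\dots$ and let
$$
L\varphi=\sum_k\bigl(z_k\partial_{y_k}\varphi+F^k\partial_{z_k}\varphi+\partial^2_{z_k}\varphi\bigr),
$$
where $F^k$ is any Borel function of $t$ and $(y_j,z_j)_{j\le k+1}$. There is at most one probability solution for which the functions $|F^k|^2$ are
uniformly integrable. Indeed, even numbers are regular by Lemma~\ref{lem1}(ii), and Example~\ref{ex1}(ii) applies with $U_{2k}=(0,\dots,0,F^k)$.
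\end{example}

On a lattice of dimension $d\ge2$ the boundaries of large sets are large, and it is better to let the set $S$ grow at one site at a time.
Let $I$ be any countable set. Suppose that every $i\in I$ has a neighbourhood $V_i\ni i$ with at most $\Delta$ elements. Suppose also that
there are an integer $R\ge1$ and a function $i\mapsto|i|\in\{0,1,2,\dots\}$ with $|j|\le|i|+R$ for $j\in V_i$.
An example is a connected graph of bounded degree, with $|i|$ the distance to a fixed vertex. We assume the following about the coefficients.

\smallskip
(${\rm A}^{**}$) \ The matrix $A$ is diagonal, $a^{ii}$ is a positive continuous function of $(x_i,t)$, and
$$
B^i(x,t)=b^i(x_i,t)+\sqrt{a^{ii}(x_i,t)}\,\bigl(G^i(x_{V_i},t)+F^i(x,t)\bigr)
$$
with Borel functions $b^i$, $G^i$, $F^i$.

\smallskip
Fix a nonincreasing sequence $\rho_n>0$, $n\ge0$, with $\sum_n\rho_n=\infty$. The condition on a solution $\mu$ is this.

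\smallskip
(${\rm B}^{**}$) \ $B^i\in L^2(\mu)$ for all $i$, and
$$
\sum_{i\in I}\int\bigl(\rho_{|i|}|G^i|^2-1\bigr)_+\,d\mu<\infty,\qquad \sum_{i\in I}\int|F^i|^2\,d\mu<\infty .
$$

\begin{theorem}\label{th2}
Under $({\rm A}^{**})$, problem {\rm(\ref{e1})} has at most one probability solution satisfying $({\rm B}^{**})$.
\end{theorem}

\begin{proof}
If $\mu^1$ and $\mu^2$ satisfy (${\rm B}^{**}$), so does their half-sum $\sigma$. In particular $G^i\in L^2(\sigma)$. All finite sets are regular by Lemma~\ref{lem1}(i).
Fix a finite set $S_*$ and $\delta\in(0,1)$. By the martingale and dominated convergence theorems there is a finite set $S_0\supset S_*$ such that
the functions $\widetilde F^i=F^i-\E_{S_0}F^i$ satisfy $\sum_i\int|\widetilde F^i|^2d\sigma\le\delta$.
Put $\tau_i=\delta\rho_{|i|}$. Let $g^i$ be $G^i$ truncated at the levels $\pm\tau_i^{-1/2}$, and let $r^i=G^i-g^i$. Then
\begin{equation}\label{trunc}
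\tau_i|r^i|^2\le(\tau_i|G^i|^2-1)_+\le\delta\,(\rho_{|i|}|G^i|^2-1)_+ .
\end{equation}

Let $S\supset S_0$. Call a site $i\in S$ {\it active} if $V_i\not\subset S$. For an active site
$$
\E_S[(v-v_S)(G^i+F^i)]=\E_S[(v_{S\cup V_i}-v_S)g^i]+\E_S[(v-v_S)r^i]+\E_S[(v-v_S)\widetilde F^i].
$$
For the other sites of $S$ only the last term is present. Half of the square of this expression is at most
$$
2\tau_i^{-1}\E_S(v_{S\cup V_i}-v_S)^2+2\E_S|r^i|^2+2\E_S|\widetilde F^i|^2 ,
$$
where again the first two terms occur only for active sites. By Lemma~\ref{lem2} and (\ref{pyth}), inequality (\ref{hier}) holds for the chain in which
every active site $i$ causes the jump $S\to S\cup V_i$ at rate $2/\tau_i$, with
$$
e_S(t)=2\sum_{i\ \rm active}\int|r^i|^2d\sigma_t+2\sum_{i\in I}\int|\widetilde F^i|^2d\sigma_t .
$$
This chain can be realized as follows. Let $\xi_i$, $i\in I$, be independent exponential variables with mean $1$. Start from $S_0$, and let every site $i$
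add $V_i$ to the current set when the time $\tau_i\xi_i/2$ has elapsed since its own entry.

We show that there is no explosion. Attach every new site to the site that added it. This gives finitely many locally finite trees.
If the chain explodes, then by K\"onig's lemma there is an infinite path of distinct sites $i_0\in S_0$, $i_{k+1}\in V_{i_k}$, with
$\sum_k\rho_{|i_k|}\xi_{i_k}<\infty$. Put $c=(2e\Delta)^{-1}$. There are at most $|S_0|\Delta^n$ paths of $n$ distinct sites starting in $S_0$, and for each of them
$$
\mathsf P(\xi_{i_0}+\dots+\xi_{i_{n-1}}\le cn)\le(cn)^n/n!\le(2\Delta)^{-n}.
$$
By the Borel--Cantelli lemma, almost surely there is $C_0\ge0$ such that $\sum_{k<n}(\xi_{i_k}-c)\ge-C_0$ for all such paths and all $n$.
Let $k_0=\max_{i\in S_0}|i|$ and $\rho_k'=\rho_{k_0+kR}$. This sequence is nonincreasing, $\sum_k\rho_k'=\infty$, and $\rho_{|i_k|}\ge\rho'_k$.
Summation by parts gives
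$$
\sum_{k<n}\rho_{|i_k|}\xi_{i_k}\ge\sum_{k<n}\rho_k'\xi_{i_k}\ge c\sum_{k<n}\rho_k'-C_0\rho_0'\to\infty .
$$
Thus the chain does not explode.

The site $i$ is active for a time at most $\tau_i\xi_i/2$. Hence Lemma~\ref{lem3} and (\ref{trunc}) yield
$$
\int_0^Th_{S_*}dt\le\int_0^Th_{S_0}dt\le\sum_i\tau_i\int|r^i|^2d\sigma+2T\delta
\le\delta\Bigl(\sum_i\int(\rho_{|i|}|G^i|^2-1)_+\,d\sigma+2T\Bigr).
$$
Since $\delta$ and $S_*$ are arbitrary, $\mu^1=\mu^2$.
\end{proof}

On $\mathbb Z^d$ we put $|i|=|i_1|+\dots+|i_d|$. A drift has {\it finite range} if, for some $R$, every $B^i$ depends only on $t$ and on the $x_j$ with $|j-i|\le R$.

\begin{corollary}\label{cor1}
Let $A$ be the unit matrix and let $B^i$ be Borel functions of $(x_{V_i},t)$. Let $M_n>0$ be nondecreasing.

{\rm(i)} If $|B^i|\le M_{|i|}$ and $\sum_nM_n^{-2}=\infty$, then for every $\nu$ there is exactly one probability solution.

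{\rm(ii)} If the number of sites with $|i|=n$ is at most $e^{C(n+1)}$ for all $n$, then there is at most one probability solution such that
$\sup_i\int\exp(\delta|B^i|^2)\,d\mu<\infty$ for some $\delta>0$.

{\rm(iii)} Let $I=\mathbb Z^d$, let the drift have finite range, $2<p\le\infty$ and $\sum_nM_n^{-2p/(p-2)}=\infty$.
Then there is at most one probability solution such that for some $C$
\begin{equation}\label{class}
\|B^i\|_{L^p(\mu)}\le C(1+|i|)^{-(d-1)/p}M_{|i|},\qquad i\in\mathbb Z^d .
\end{equation}
\end{corollary}

\begin{proof}
We apply Theorem~\ref{th2} with $G^i=B^i$. In (i) take $\rho_n=M_n^{-2}$.
In (ii) choose one $\delta$ for two given solutions and take $\rho_n=\varepsilon/(n+1)$ with $\delta/\varepsilon>C$.
Condition (${\rm B}^{**}$) then follows from $(\rho z-1)_+\le\rho\delta^{-1}e^{\delta z-\delta/\rho}$.
In (iii) define $\rho_n$ by (\ref{dini}); this sequence is nonincreasing and has a divergent sum. For $p<\infty$ the inequality $(z-1)_+\le z^{p/2}$ bounds
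the first series in (${\rm B}^{**}$) by a multiple of $\sum_n\rho_n^{p/2}M_n^p<\infty$. For $p=\infty$ we have $\rho_nM_n^2=1/\Omega_n\to0$,
so this series has only finitely many nonzero terms.

Existence in (i) follows by the entropy argument of \cite{LRW}. Keep only the $B^i$ with $i$ in a finite set $\Lambda$ and solve the resulting stochastic equation by Girsanov's theorem.
For each $S$, the law of the paths with indices in $S$ has relative entropy at most $(T/4)\sum_{i\in S}M_{|i|}^2$ with respect to the law without drift.
Hence the densities are uniformly integrable, and along a sequence $\Lambda_n\uparrow I$ they converge weakly in $L^1$ for every $S$.
The limits are consistent, and we can pass to the limit in the equation, since $L\varphi$ is a bounded Borel function of finitely many variables.
\end{proof}

Assertion (i) applies to every initial time and distribution. By the usual conditioning argument \cite[Section~6.2]{SV}, the system
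$dX^i=B^i(X,t)\,dt+\sqrt2\,dW^i$ is therefore unique in law.
The same method works for interactions of infinite range.

\begin{example}\label{ex3}
\rm (``Summable interactions'')
Let $A$ be the unit matrix and $B^i=\sum_\Lambda B^{i,\Lambda}(x_\Lambda,t)$, where $\Lambda$ runs over nonempty finite sets and $B^{i,\Lambda}$ are Borel functions with
$$
|B^{i,\Lambda}|\le\alpha_{i\Lambda},\qquad \sum_\Lambda|\Lambda|\,\alpha_{i\Lambda}\le K\quad\text{for all } i .
$$
Then there is at most one probability solution.
\end{example}

\begin{proof}
By the Cauchy inequality, $|\E_S[(v-v_S)B^i]|^2\le K\sum_\Lambda\alpha_{i\Lambda}\E_S(v_{S\cup\Lambda}-v_S)^2$.
So (\ref{hier}) holds with $e_S=0$ for the chain that jumps from $S$ to $S\cup\Lambda$ at rate $(K/2)\sum_{i\in S}\alpha_{i\Lambda}$.
Since $\sum_{S'}q(S,S')(|S'|-|S|)\le K^2|S|/2$, we have $\mathsf E|Z_{t\wedge J_n}|\le|S_0|e^{K^2t/2}$. As $|Z_{J_n}|\ge n$, there is no explosion, and Lemma~\ref{lem3} applies.
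\end{proof}

\section{Existence of several solutions}

We now show that the series conditions of Section~2 cannot be weakened. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb Z^d$.
Throughout this section $\phi$ is a smooth odd function on $\R$ with $|\phi|\le1$ and $\phi=1$ on $[1,\infty)$.

\begin{theorem}\label{th3}
Let $I=\mathbb Z^d$ and let $A$ be the unit matrix. Suppose that $p$ and the positive numbers $M_n$, $n\ge0$, satisfy one of the following conditions:

{\rm(a)} $2<p<\infty$ and $\sum_nM_n^{-2p/(p-2)}<\infty$;

{\rm(b)} $1\le p\le2$ and $M_n=2^{-n(1/p-1/2)}$;

{\rm(c)} $p=\infty$, the sequence $M_n$ is nondecreasing and $\sum_nM_n^{-2}<\infty$.

\noindent
Then there exist Borel functions $B^i$ of $t,x_i,x_{i+e_1},\dots,x_{i+e_d}$ and a measure $\nu$ for which {\rm(\ref{e1})} has two different
probability solutions satisfying {\rm(\ref{class})}. In case {\rm(c)} one can take $\nu=\delta_0$ and smooth $B^i$ independent of $t$ with $|B^i|\le M_{|i|}$.
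\end{theorem}

\begin{proof}
{\it Cases {\rm(a)} and {\rm(b)}.} A sign will be passed from infinity to the origin along a random path, and the $n$th site of the path will need the time $\tau_n$ to receive it.
Put $\tau_n=M_n^{-2p/(p-2)}$ in case (a) and $\tau_n=2^{-n}$ in case (b). In both cases $\tau_n^{1-p/2}=M_n^p$.
Let $t_n=\sum_{k\ge n}\tau_k$, $t_{-1}=t_0+2\tau_0$ and $H=5(t_0+T)^{1/2}$.

We first construct solutions of the one-dimensional equation $\partial_t\pi=\partial_y^2\pi-\partial_y(\beta\pi)$.
Let $\eta$ be the probability density proportional to $\exp(-1/(1-z^2))$ on $(-1,1)$. Put
$$
w_n(t)=(\tau_n+|t-t_{n+1}|)^{1/2},\qquad c_n(t)=4\bigl(w_n(t)-\tau_n^{1/2}\bigr)\one_{\{t>t_{n+1}\}} .
$$
For $t\le t_{n-1}$ and $z=(y\mp c_n)/w_n$ define
$$
\pi_n^\pm(y,t)=\frac{\eta(z)}{w_n},\qquad
\beta_n^\pm(y,t)=\Bigl(\pm c_n'+w_n'z+\frac{\eta'(z)}{w_n\eta(z)}\Bigr)\one_{\{|z|<1\}} .
$$
For the same $t$ let $\pi_n^0(y)=\lambda_n^{-1}\eta((y-H-\lambda_n)/\lambda_n)$, where $\lambda_n>0$ is chosen below. Let $\beta_n^0=\partial_y\pi_n^0/\pi_n^0$ where $\pi_n^0>0$, and $\beta_n^0=0$ elsewhere.
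For $t>t_{n-1}$ we set all three drifts equal to zero and continue the densities by the heat equation.
Differentiation shows that each of the three pairs $(\pi,\beta)$ solves the equation. For $t\le\min(t_{n-1},T)$ they have the following properties.
\begin{enumerate}
\item $\pi_n^\pm$ are concentrated on $(-H,H)$ and $\pi_n^0$ is concentrated on $(H,\infty)$.
\item For $t\le t_{n+1}$ we have $\pi_n^+=\pi_n^-$ and $\beta_n^+=\beta_n^-$.
\item For $t>t_n$ the density $\pi_n^\pm$ is concentrated on $\{\pm y>0\}$. Indeed, then $w_n^2\ge2\tau_n$, so that $c_n\ge4(1-2^{-1/2})w_n>w_n$.
\end{enumerate}
Since $|w_n'|+|c_n'|\le3/w_n$ and $\int|\eta'/\eta|^p\eta\,dz<\infty$, we have
\begin{equation}\label{energy}
\int_0^T\!\!\int|\beta_n^\pm|^p\pi_n^\pm\,dy\,dt\le C\int_0^{t_{n-1}}w_n^{-p}\,dt\le C'\tau_n^{1-p/2}=C'M_n^p .
\end{equation}
In case (b) we used that $t_{n-1}=4\tau_n$. The same integral for $(\pi_n^0,\beta_n^0)$ is at most $CT\lambda_n^{-p}$.
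We take $\lambda_n$ so large that it does not exceed $(n+1)^{1-d}M_n^p$.

Let $\Gamma_n$ be the set of sites with nonnegative coordinates and $|i|=n$. Outside $\bigcup_n\Gamma_n$ put $B^i=0$.
For $i\in\Gamma_n$ put $B^i=\beta_n^0(x_i,t)$ if $x_i>H$ and $B^i=\beta_n^s(x_i,t)$ if $x_i\le H$. Here $s$ is
$$
\text{the sign of } x_i\ \text{ if } t>t_n,\qquad
\text{the sign of }\sum_{k=1}^dx_{i+e_k}\one_{\{x_{i+e_k}\le H\}}\ \text{ if } t\le t_n ,
$$
and the sign of $0$ is taken to be $+$. Note that $B^i=0$ for $t>t_{n-1}$.

Let $\gamma=(\gamma_n)$ be a path with $\gamma_0=0$ and $\gamma_{n+1}-\gamma_n\in\{e_1,\dots,e_d\}$. Define $\mu_t^{\gamma,\pm}$ as the product measure with the factor
$\pi_n^\pm$ at $\gamma_n$, the factor $\pi_n^0$ at the other sites of $\Gamma_n$, and the solution of the heat equation started from $\delta_0$ at all remaining sites.
Almost everywhere with respect to $\mu^{\gamma,\pm}$, each $B^i$ coincides with the drift of the $i$th factor.
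For $i\ne\gamma_n$ in $\Gamma_n$ this follows from (1). For $i=\gamma_n$ it follows from (1) and (2) if $t\le t_{n+1}$, and from (1) and (3) if $t_n<t\le t_{n-1}$.
If $t_{n+1}<t\le t_n$, then by (1) and (3) at level $n+1$ the sum defining $s$ equals $x_{\gamma_{n+1}}$ and has the sign $\pm$.
Testing with products of functions of one variable, we conclude that $\mu^{\gamma,\pm}$ solve the equation. By (2) they have the same initial condition.

Now let $\gamma$ be the P\'olya urn path, as in \cite{LP}: from $j\in\Gamma_n$ it moves to $j+e_k$ with probability $(j_k+1)/(n+d)$.
By induction $\gamma_n$ is uniformly distributed on $\Gamma_n$, and $|\Gamma_n|\ge c(n+1)^{d-1}$ with some $c>0$.
The averages $\mu^\pm=\mathsf E\mu^{\gamma,\pm}$ are probability solutions with a common initial condition $\nu$. By (\ref{energy}), for $i\in\Gamma_n$,
$$
\int|B^i|^p\,d\mu^\pm\le C'M_n^p/|\Gamma_n|+(n+1)^{1-d}M_n^p ,
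$$
which is (\ref{class}). Finally, let $n$ be so large that $t_{n-1}<T$. For $t_n<t<t_{n-1}$ and $i\in\Gamma_n$ we have
$\mu_t^+(x_i<0)=0$ and $\mu_t^-(x_i<0)=1/|\Gamma_n|$. So $\mu^+\ne\mu^-$.

\smallskip
{\it Case {\rm(c)}.} We use only the sites $ke_1$, $k\ge0$, and label them by $k$. All other sites have zero drift. Put $\rho_k=M_k^{-2}$ and
$$
B^k(x)=M_k\,\phi\Bigl(\frac1{\rho_k}\Bigl(\frac{x_{k+1}}{M_{k+1}}-\frac{x_k}{M_k}\Bigr)\Bigr).
$$
Fix $N$, replace $B^k$ by the constant $M_k$ for $k\ge N$, and let $X$ solve the resulting stochastic equation with $X_0=0$. For $k<N$ the processes $Y^k=X^k/M_k$ satisfy
$$
dY^k=\phi\bigl((Y^{k+1}-Y^k)/\rho_k\bigr)\,dt+\sqrt{2\rho_k}\,dW^k .
$$
Let $u_k(t)=\mathsf E\exp(-Y_t^k/(2\rho_k))$. We have $\frac14-\frac12\phi(z)\le-\frac14+e^{(1-z)/2}$ for all $z$, and $\rho_{k+1}\le\rho_k$. Hence It\^o's formula and Jensen's inequality give
$$
\rho_ku_k'\le-\tfrac14u_k+e^{1/2}\,\mathsf E\exp\bigl(-Y^{k+1}/(2\rho_k)\bigr)\le-\tfrac14u_k+e^{1/2}u_{k+1}^{\rho_{k+1}/\rho_k},\qquad k<N .
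$$
Put $\delta_k=6\sum_{j\ge k}\rho_j$ and $\bar u_k(t)=\exp\bigl((\delta_k-t/4)/(2\rho_k)\bigr)$. Then $\bar u_{k+1}^{\rho_{k+1}/\rho_k}=e^{-3}\bar u_k$. Since $e^{-5/2}<1/8$,
$$
\rho_k\bar u_k'=-\tfrac18\bar u_k\ge-\tfrac14\bar u_k+e^{1/2}\bar u_{k+1}^{\rho_{k+1}/\rho_k}.
$$
Moreover $u_k(0)=1\le\bar u_k(0)$ and $u_N(t)=e^{-t/(4\rho_N)}\le\bar u_N(t)$. By downward induction $u_k\le\bar u_k$ for all $k\le N$.

Each $B^k$ is bounded and continuous, so as $N\to\infty$ the laws of $X$ are tight in $C([0,T])^I$, and the marginals of any limit point form a probability solution $\mu$. It satisfies
$$
\int\exp(-M_kx_k/2)\,d\mu_t\le\bar u_k(t).
$$
For large $k$ the right-hand side is less than $1$ on $[T/2,T]$. Thus for these $t$ the measure $\mu_t$ is not invariant under $x\mapsto-x$.
Since $B$ is odd, the image of $\mu$ under this mapping is a second solution.
\end{proof}

\begin{corollary}\label{cor-final}
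Let $I=\mathbb Z^d$, let $A$ be the unit matrix, $1\le p\le\infty$ and $\kappa\in\R$. The following assertions are equivalent.

{\rm(i)} For every Borel drift of finite range and every $\nu$, problem {\rm(\ref{e1})} has at most one probability solution with
$\sup_i(1+|i|)^{-\kappa}\|B^i\|_{L^p(\mu)}<\infty$.

{\rm(ii)} Either $p>2$ and $\kappa\le1/2-d/p$, or $p=2$ and $\kappa<(1-d)/2$.

\noindent
In particular, for $\kappa=0$ assertion {\rm(i)} holds if and only if $p\ge2d$ and $p>2$.
\end{corollary}

\begin{proof}
Let $p>2$. If $\kappa\le1/2-d/p$, apply Corollary~\ref{cor1}(iii) with $M_n=(n+1)^{1/2-1/p}$.
Otherwise apply Theorem~\ref{th3}(a) or (c) with $M_n=(n+1)^{\kappa+(d-1)/p}$.
If $p=2$ and $\kappa<(1-d)/2$, then (${\rm B}^{**}$) holds with $G^i=B^i$ and $\rho_n=1/(n+1)$, because $\sum_i\rho_{|i|}\int|B^i|^2d\mu<\infty$.
In all remaining cases Theorem~\ref{th3}(b) gives two solutions.
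\end{proof}

\begin{remark}
\rm
For $d=1$ the drifts in Theorem~\ref{th3} involve only the sites $k\ge0$, and $B^k$ depends only on $x_k,x_{k+1},t$. We can therefore discard the negative sites and take $U_N=(0,\dots,0,B^N)$ in Example~\ref{ex1}.
Cases (a) and (c) show that, up to a constant factor in the bounds, the series condition in Example~\ref{ex1}(iii) is necessary. This holds for all sequences if $p<\infty$ and for nondecreasing sequences if $p=\infty$.
Case (b) with $p=2$ shows that uniform integrability in Example~\ref{ex1}(ii) cannot be replaced by boundedness in $L^1$.
\end{remark}

The last example shows that the structural assumptions are needed as well.

\begin{example}\label{ex4}
\rm
Let $I$ be the disjoint union of sets $\Lambda_n$ with $|\Lambda_n|=4^n$, $n\ge0$, and let $\nu=\delta_0$. For $i\in\Lambda_n$ put $|i|=n$. Consider two equations with diagonal $A$, in which for $i\in\Lambda_n$
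\begin{align*}
&{\rm(i)}\quad a^{ii}=1,\quad B^i=\phi_n,\qquad Y_n=4^{-n}\sum_{j\in\Lambda_n}x_j;\\
&{\rm(ii)}\quad a^{ii}=(3+\phi_n)/2,\quad B^i=0,\qquad Y_n=4^{-n}\sum_{j\in\Lambda_n}x_j^2-3t .
\end{align*}
Here $\phi_n=\phi(2^n(Y_{n+1}-Y_n))$. Each of these equations has two probability solutions.
By (i), the bound on the size of the neighbourhoods in Theorem~\ref{th2} cannot be dropped, even for smooth drifts with $|B^i|\le1$.
By (ii), the requirement in Theorem~\ref{th1} that $A_N$ depend only on $x_1,\dots,x_N,t$ cannot be dropped, even for $B=0$ and smooth diagonal $A$ with $1\le a^{ii}\le2$.
\end{example}

\begin{proof}
Replace $\phi_n$ by $1$ for $n\ge N$ and solve the resulting stochastic equation. In both cases, along the solution $dY_n=\phi_n\,dt+d\mathcal M_n$.
Here $\mathcal M_n$ is a martingale, and by Doob's inequality $\mathcal M_n^*=\sup_{t\le T}|\mathcal M_n(t)|$ satisfies $\mathsf E\mathcal M_n^*\le C2^{-n}$ with $C$ independent of $n$ and $N$.
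Let $D_n=\sup_{t\le T}(t-Y_n(t))$. Given $t$ and $n<N$, let $s\in[0,t]$ be the last time at which $Y_n\ge Y_{n+1}-2^{-n}$. On $(s,t]$ we have $\phi_n=1$, so
$$
t-Y_n(t)\le s-Y_n(s)+2\mathcal M_n^*\le D_{n+1}+2^{-n}+2\mathcal M_n^* .
$$
Since $D_N\le\mathcal M_N^*$, it follows that $\mathsf ED_n\le C'2^{-n}$. Letting $N\to\infty$ as in the proof of Theorem~\ref{th3}(c), we obtain a probability solution $\mu^+$ with
$\int(t-Y_n)_+\,d\mu_t^+\le C'2^{-n}$ for all $n$. Replacing $\phi_n$ by $-1$ for $n\ge N$ gives in the same way a solution $\mu^-$ with $\int(t+Y_n)_+\,d\mu_t^-\le C'2^{-n}$.
Since $(t-Y_n)_++(t+Y_n)_+\ge2t$, we have $\mu_t^+\ne\mu_t^-$ for every $t>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDR}
V.I. Bogachev, G. Da Prato, M. R\"ockner,
Uniqueness for solutions of Fokker--Planck equations on infinite dimensional spaces,
Comm. Partial Differential Equations 36 (2011), 925--939.

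\bibitem{BDRS}
V.I. Bogachev, G. Da Prato, M. R\"ockner, S.V. Shaposhnikov,
An analytic approach to infinite-dimensional continuity and Fokker--Planck--Kolmogorov equations,
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 983--1023. Numbering refers to arXiv:1305.7348.

\bibitem{BKR}
V.I. Bogachev, N.V. Krylov, M. R\"ockner,
On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions,
Comm. Partial Differential Equations 26 (2001), 2037--2080.

\bibitem{BKRS}
V.I. Bogachev, N.V. Krylov, M. R\"ockner, S.V. Shaposhnikov,
Fokker--Planck--Kolmogorov equations, Amer. Math. Soc., Providence, 2015.

\bibitem{BRS}
V.I. Bogachev, M. R\"ockner, S.V. Shaposhnikov,
Distances between transition probabilities of diffusions and applications to nonlinear Fokker--Planck--Kolmogorov equations,
J. Funct. Anal. 271 (2016), 1262--1300.

\bibitem{DR}
D. Dereudre, S. Roelly,
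Path-dependent infinite-dimensional SDE with non-regular drift: an existence result,
Ann. Inst. Henri Poincar\'e Probab. Stat. 53 (2017), 641--657.

\bibitem{Eb}
A. Eberle,
Uniqueness and non-uniqueness of semigroups generated by singular diffusion operators,
Lecture Notes in Math. 1718, Springer, Berlin, 1999.

\bibitem{HR}
E. Hess-Childs, K. Rowan,
Higher-order propagation of chaos in $L^2$ for interacting diffusions, arXiv:2310.09654.

\bibitem{La}
D. Lacker,
Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions,
Probab. Math. Phys. 4 (2023), 377--432.

\bibitem{LRW}
D. Lacker, K. Ramanan, R. Wu,
Locally interacting diffusions as Markov random fields on path space,
Stochastic Process. Appl. 140 (2021), 81--114; arXiv:1911.01300.

\bibitem{LYZ}
D. Lacker, L.C. Yeung, F. Zhou,
Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation, arXiv:2409.08882.

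\bibitem{LSU}
O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva,
Linear and quasi-linear equations of parabolic type, Amer. Math. Soc., Providence, 1968.

\bibitem{LP}
D.A. Levin, Y. Peres,
P\'olya's theorem on random walks via P\'olya's urn, Amer. Math. Monthly 117 (2010), 220--231.

\bibitem{RZ}
M. R\"ockner, T.S. Zhang,
Uniqueness of generalized Schr\"odinger operators and applications, J. Funct. Anal. 105 (1992), 187--231.

\bibitem{St}
W. Stannat,
(Nonsymmetric) Dirichlet operators on $L^1$: existence, uniqueness and associated Markov processes,
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999), 99--140.

\bibitem{SV}
D.W. Stroock, S.R.S. Varadhan,
Multidimensional diffusion processes, Springer, Berlin, 1979.

\bibitem{Tr}
D. Trevisan,
Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients,
Electron. J. Probab. 21 (2016), no.~22.

\end{thebibliography}

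\end{document}
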